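\documentclass[11pt,notitlepage]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newenvironment{pf}{\noindent{\bf Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}

\begin{document}

\title{\bf Blow up with residual mass for the Nirenberg problem:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Ahmedou, Ben Ayed and El Mehdi described the finite energy solutions of the subcritical Nirenberg problem on $\Sn$, $n\geq 7$, which blow up with a non-zero weak limit. They found the blow up points, the blow up rates and, for a non-degenerate limit, the Morse index. We give a simpler proof of their theorem. A truncation of the nonlinearity replaces the finite dimensional reduction at the possibly degenerate weak limit, and a convexity argument replaces the expansion of the interactions between bubbles. The blow up rates and the Morse index come from one identity, differentiated once and twice.

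\section{Introduction and main result}

Let $g_0$ be the round metric of $\Sn$, $n\geq3$, and let $K$ be a positive function. The Nirenberg problem asks for a metric conformal to $g_0$ with scalar curvature $K$. Up to a constant factor, it is the equation
$$
(\mathcal N_K)\qquad Lu=Ku^{p},\quad u>0\quad\mbox{on }\Sn,
$$
where $L:=-\Delta+n(n-2)/4$ and $p:=(n+2)/(n-2)$. Kazdan and Warner \cite{KW} found obstructions to its solvability. Sufficient conditions are given in \cite{BC2,BCCH,CGY,Li1,Li2}, among many other works.

A classical approach is to solve first
$$
(\mathcal N_{K,\tau})\qquad Lu=Ku^{p-\tau},\quad u>0\quad\mbox{on }\Sn,
$$
and then let $\tau\searrow0$. The solutions are the positive critical points in $H^1(\Sn)$ of
$$
I_{K,\tau}(u):=\frac12\|u\|^2-\frac1{p+1-\tau}\int_{\Sn}K|u|^{p+1-\tau},
$$
where the norm comes from $\langle u,\varphi\rangle:=\int_{\Sn}\varphi Lu$. We put $I_K:=I_{K,0}$. In the limit, compactness can be lost through the \emph{bubbles}
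$$
\delta_{a,\lambda}(x):=\frac{c_0\,\lambda^{(n-2)/2}}{\big(2+(\lambda^2-1)(1-\cos d(a,x))\big)^{(n-2)/2}},\qquad a\in\Sn,\ \lambda\geq1,
$$
which solve $L\delta=\delta^p$. Here $d$ is the geodesic distance and $c_0:=(n(n-2))^{(n-2)/4}$.

In low dimensions the blow up was analyzed in \cite{CGY,Li1,Li2}. For $n\geq5$, bounded energy and zero weak limit, Malchiodi and Mayer excluded towers and clusters of bubbles \cite{MM1} and computed the Morse index \cite{MM2}. The case of a non-zero weak limit is the following main theorem of Ahmedou, Ben Ayed and El Mehdi; see \cite{AB} for half spheres. We write $\ind$ for the Morse index.

\begin{thm}[\cite{ABE}, Theorem 1.1]\label{main}
Let $n\geq7$ and let $0<K\in C^3(\Sn)$ be a Morse function with $\Delta K\neq0$ at its critical points. Let $(u_\tau)$, $\tau\to0$, be solutions of $(\mathcal N_{K,\tau})$ with bounded energy which converge weakly, but not strongly, to $\omega\neq0$. Then $\omega$ solves $(\mathcal N_K)$ and, along a subsequence, for some $N\geq1$,
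$$
u_\tau=\omega+\sum_{i=1}^NK(a_{i,\tau})^{\frac{2-n}4}\delta_{a_{i,\tau},\lambda_{i,\tau}}+v_\tau,\qquad\|v_\tau\|\to0,
$$
with the following properties.
\begin{enumerate}
\item[i)] $a_{i,\tau}\to y_i\in\mathcal K^\infty:=\{y:\nabla K(y)=0,\ \Delta K(y)<0\}$.
\item[ii)] $\lambda_{i,\tau}\to\infty$, $\tau\ln\lambda_{i,\tau}\to0$ and $\lambda_{i,\tau}\,d(a_{i,\tau},y_i)\to0$.
\item[iii)] The $y_i$ are distinct. In particular, for $i\neq j$ and $\tau$ small,
$$d(a_{i,\tau},a_{j,\tau})\geq\tfrac12\min\{d(y,y'):y\neq y'\in\mathcal K^\infty\}.$$
\item[iv)] With $\kappa_1(n)=(n-2)^2/8$,
$$\frac1{\lambda_{i,\tau}^2}=-\kappa_1(n)\frac{K(y_i)}{\Delta K(y_i)}\,\tau\,(1+o(1)).$$
\end{enumerate}
If $\omega$ is non-degenerate for $I_K$, then for $\tau$ small $u_\tau$ is non-degenerate for $I_{K,\tau}$ and
\begin{equation}\label{index}
\ind(I_{K,\tau},u_\tau)=(N+1)+\ind^\perp(I_K,\omega)+\sum_{i=1}^N\big(n-\ind(K,y_i)\big).
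\end{equation}
\end{thm}

Here $\ind^\perp(I_K,\omega)$ is the index of $I_K''(\omega)$ on $\omega^\perp$. This is how the Morse index of $\omega$ is counted in \cite{ABE} (see the end of Section 4 there). Since $I_K''(\omega)\omega=(1-p)\omega$, the index on the whole space is $1+\ind^\perp(I_K,\omega)$.

\medskip

Let us compare the two proofs. The one in \cite{ABE} makes a Lyapunov--Schmidt reduction along the kernel of $I_K''(\omega)$ and estimates the remainder separately on the negative, null and positive spaces of this form. It then expands the gradient in three groups of parameters, using Bahri's interaction estimates \cite{B}. For the index it appeals to the second variation analysis of \cite{MM2}. We replace these steps by three observations.
\begin{enumerate}
\item \emph{The degeneracy of $\omega$ can be avoided.} Fix $M>\max\omega$ and subtract from $u_\tau$ the bounded function $w=L^{-1}(K\min(u_\tau,M)^{p-\tau})$. The difference solves an equation whose nonlinearity vanishes identically near $\omega$. So the operator $I_K''(\omega)$ does not appear in the proof of i)--iv).
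\item \emph{The interactions need not be expanded.} Everything other than the $i$-th bubble acts on it through one Taylor remainder, which is nonnegative by convexity. Its sign and its order of magnitude suffice.
\item \emph{The Hessian comes with the gradient.} We move one bubble and keep the rest of $u_\tau$ fixed. The first derivative of the energy gives the balancing conditions and the second gives the small eigenvalues. We never differentiate $v_\tau$ with respect to a parameter.
\end{enumerate}

Apart from standard elliptic theory and the conformal invariance of $L$, we quote only the qualitative Struwe decomposition (Proposition \ref{struwe}), from which \cite{ABE} also starts. Several ideas are borrowed. Choosing the parameters by minimization is due to Bahri and Coron \cite{BC1}. Testing the equation with derivatives of bubbles and ordering the rates is the method of \cite{B,MM1,ABE}, and our Section 4 is a shortened form of \cite[Section 4]{ABE}. Lemma \ref{spectral} is an operator version of \cite[Proposition 3.1]{B} and \cite[Lemma 2.3]{ABE}. Reading the index from a finite dimensional Hessian follows \cite{BLR,MM2}. Truncation is of course a classical device, and remainders of the type $\min(t^2,|t|^q)$ are familiar from stability estimates such as \cite{FZ}.

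\medskip

In Section 2 we decompose $u_\tau$ and estimate the remainder. Section 3 expands the gradient and the Hessian. Assertions i)--iv) are proved in Section 4 and the statement on the index in Section 5. The appendix contains two calculus lemmas.

\section{Decomposition of the solutions}

From now on the assumptions of Theorem \ref{main} hold. We drop the index $\tau$, pass to subsequences freely, and put
$$
I:=I_{K,\tau},\qquad q:=p-\tau,\qquad m:=(n-2)/2 .
$$
The positive constants $c,C$ do not depend on $\tau$, and $f\asymp g$ means $cg\leq f\leq Cg$. The assumption $n\geq7$ is used in the forms $m>2$, $p<2$ and $2(p+1)<n$. We write $|\cdot|_s$ for the $L^s$ norm. By the Sobolev inequality,
\begin{equation}\label{sob}
\|L^{-1}f\|\leq C|f|_{\frac{p+1}p},\qquad \|L^{-1}(V\varphi)\|\leq C|V|_{\frac n2}\|\varphi\|.
\end{equation}

We first record some properties of a bubble $\delta=\delta_{a,\lambda}$. Viewing $\Sn$ in $\R^{n+1}$, we have
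$$
\delta=\gamma h^{-m},\qquad\gamma:=2^{-m}c_0,\qquad h(x):=\frac\lambda2(1-a\cdot x)+\frac1{2\lambda}(1+a\cdot x).
$$
Since $1/m=(p-1)/2$, it follows that
\begin{gather}
1\leq\lambda h\asymp1+\lambda^2d(a,x)^2,\qquad c\lambda^{-1}\leq\delta^{\frac{p-1}2}\leq C\lambda,\label{size}\\
0\leq\lambda\partial_\lambda\delta+m\delta=m\,\frac{1+a\cdot x}{\lambda h}\,\delta\leq\frac C\lambda\,\delta^{\frac{p+1}2}\leq C\delta.\label{dil}
\end{gather}
For $\lambda>1$ and $\zeta=(b,\xi)\in\R\times T_a\Sn$, we move the bubble along the curve
\begin{equation}\label{curve}
\delta(s):=\delta_{\exp_a(s\xi/\lambda),\,e^{bs}\lambda}.
\end{equation}
The map $\zeta\mapsto\delta'(0)$ is linear and injective, and we call its range $E_{a,\lambda}$. If $|\zeta|\leq1$, then $|\xi\cdot x|\leq d(a,x)\leq Ch$ and $\lambda^{-1}\leq h$. Hence the first two $s$-derivatives of $h$ are $O(h)$, and
\begin{equation}\label{der}
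|\delta'(0)|+|\delta''(0)|\leq C\delta.
\end{equation}
Finally, each conformal diffeomorphism $\Phi$ of $\Sn$ induces an isometry $g$ of $H^1(\Sn)$, with
\begin{equation}\label{conf}
gf:=|\det d\Phi|^{\frac1{p+1}}f\circ\Phi,\qquad L(gf)=|\det d\Phi|^{\frac p{p+1}}(Lf)\circ\Phi .
\end{equation}
The bubbles are exactly the images of the constant $\gamma$ under these maps.

\medskip

Passing to the limit in the equation, we see that $\omega\geq0$ is a weak solution of $L\omega=K\omega^p$. It is of class $C^2$ by elliptic regularity \cite{BK} and positive by the maximum principle, so it solves $(\mathcal N_K)$. We recall the subcritical version of Struwe's theorem \cite{S}. It allows arbitrary towers and clusters, at arbitrary points.

\begin{pro}[\cite{MM1}, Proposition 3.1]\label{struwe}
Along a subsequence, there are $N\geq1$, $\bar a_i\in\Sn$ and $\bar\lambda_i\to\infty$ with $\bar\lambda_i^\tau\to1$ such that the bubbles $\bar\delta_i:=\delta_{\bar a_i,\bar\lambda_i}$ satisfy
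$$
\Big\|u-\omega-\sum_{i=1}^NK(\bar a_i)^{\frac{2-n}4}\bar\delta_i\Big\|\to0,\qquad\langle\bar\delta_i,\bar\delta_j\rangle\to0\quad(i\neq j).
$$
\end{pro}

The last condition is usually written in the equivalent form $\bar\lambda_i/\bar\lambda_j+\bar\lambda_j/\bar\lambda_i+\bar\lambda_i\bar\lambda_jd(\bar a_i,\bar a_j)^2\to\infty$.

We now introduce the truncation. Let
$$
M:=\max\omega+2,\qquad w:=L^{-1}\big(K\min(u,M)^q\big).
$$
The functions $\min(u,M)^q$ are bounded and tend to $\omega^p$ almost everywhere. Hence $w\to\omega$ in $W^{2,s}$ for every finite $s$, and so uniformly and in $H^1$. Therefore
\begin{equation}\label{trunc}
c\leq w\leq M-1,\qquad L(u-w)=K(u^q-M^q)_+ .
\end{equation}
The amplitudes of the bubbles are fixed once and for all:
$$
\alpha_i:=\big(\bar\lambda_i^{m\tau}/K(\bar a_i)\big)^{1/(q-1)}=K(\bar a_i)^{\frac{2-n}4}+o(1).
$$

\begin{pro}\label{param}
There are $a_i,\lambda_i$ with $\lambda_i/\bar\lambda_i\to1$ and $\bar\lambda_id(a_i,\bar a_i)\to0$ such that, with $\delta_i:=\delta_{a_i,\lambda_i}$ and $E:=\sum_iE_{a_i,\lambda_i}$,
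$$
u=w+\sum_{i=1}^N\alpha_i\delta_i+v,\qquad\|v\|\to0,\qquad v\perp E.
$$
\end{pro}

\begin{pf}
Minimize $\|u-w-\sum\alpha_i\delta_{a_i,\lambda_i}\|$ on the compact set where $|\ln(\lambda_i/\bar\lambda_i)|\leq1$ and $\bar\lambda_id(a_i,\bar a_i)\leq1$ for all $i$. The value at $(\bar a_i,\bar\lambda_i)$ tends to zero, so a minimizer satisfies $\|v\|\to0$ and $\|\sum\alpha_i(\delta_i-\bar\delta_i)\|\to0$. By \eqref{size}, $\delta_i\asymp\bar\delta_i$. Thus $|\langle\delta_i-\bar\delta_i,\delta_j-\bar\delta_j\rangle|\leq C\int\bar\delta_i^p\bar\delta_j\to0$ for $i\neq j$, and so $\|\delta_i-\bar\delta_i\|\to0$ for each $i$. After dilation by $\bar\lambda_i$ around $\bar a_i$ the two bubbles have the same limit, which means that $\lambda_i/\bar\lambda_i\to1$ and $\bar\lambda_id(a_i,\bar a_i)\to0$. The minimizer is therefore interior, and $v\perp E$.
\end{pf}

This is a decomposition of the form stated in Theorem \ref{main}, with $\lambda_i\to\infty$ and $\tau\ln\lambda_i\to0$. Let $y_i:=\lim a_i$. We order the bubbles so that $\lambda_1\leq\dots\leq\lambda_N$, and we treat $w$ as an additional bubble of rate one:
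$$
\lambda_0:=1,\qquad\delta_0:=\gamma,\qquad U_0:=w,\qquad U_i:=\alpha_i\delta_i\quad(1\leq i\leq N).
$$
Then $u=\sum_{j=0}^NU_j+v$ and $U_j\asymp\delta_j$. By \eqref{size}, $\delta_j^\tau\to1$ uniformly. So $q$ and $p$ can be exchanged, up to constants, in powers of $\delta_j$. For $0\leq i\neq j\leq N$ put $\e_{ij}:=\langle\delta_i,\delta_j\rangle=\int\delta_i^p\delta_j$, which tends to zero. All errors will be compared with the single quantity
$$
\rho:=\tau+\sum_{i=1}^N\Big(\frac1{\lambda_i^2}+\frac{|\nabla K(a_i)|}{\lambda_i}\Big)+\sum_{1\leq i<j\leq N}\e_{ij}\ \longrightarrow\ 0 .
$$

\begin{lem}\label{basic}
$(i)$ For $0\leq i<j\leq N$, we have $\e_{0j}=o(\rho)$ and $\int(\delta_i\delta_j)^{\frac{p+1}2}=o(\rho)$.

\noindent $(ii)$ For $i\geq1$, define $\theta_i$ by $KU_i^{q-1}=(1+\theta_i)\delta_i^{p-1}$, and let $\Theta_i:=\rho\,(1+\lambda_i^2d(a_i,\cdot)^2)$. Then
$$|\theta_i|\leq C\min(1,\Theta_i),\qquad|\Theta_i\delta_i|_{p+1}\leq C\rho .$$
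\end{lem}

\begin{pf}
$(i)$ By \eqref{size}, $\langle\gamma,\delta_{a,\lambda}\rangle\asymp\lambda^{-m}$ and $\int(\gamma\delta_{a,\lambda})^{(p+1)/2}\leq C\lambda^{-m-1}\ln(2\lambda)$. The first claim follows since $m>2$. For the second, a map \eqref{conf} takes the pair $(\delta_i,\delta_j)$ to a pair $(\gamma,\delta_{a,\lambda})$ and preserves both $\e_{ij}$ and the integral. As $\e_{ij}\to0$, we have $\lambda\to\infty$, so the integral is $o(\e_{ij})$.

$(ii)$ With $\delta_i=\gamma h_i^{-m}$, the choice of $\alpha_i$ gives
$$
1+\theta_i=\alpha_i^{q-1}K\delta_i^{-\tau}=\frac K{K(\bar a_i)}\cdot\Big(\frac{\bar\lambda_i^m}{\gamma\lambda_i^m}\Big)^\tau\cdot(\lambda_ih_i)^{m\tau}.
$$
Each factor is bounded and equals $1+O(\Theta_i)$. Indeed, Taylor's formula gives $|K-K(a_i)|\leq C\Theta_i$, and in particular $|K(\bar a_i)-K(a_i)|\leq C\rho$. The second factor is $1+O(\tau)$, and the third lies between $1$ and $1+m\tau\lambda_ih_i$. Finally, $|\Theta_i\delta_i/\rho|_{p+1}^{p+1}\leq C\int_{\R^n}(1+|x|^2)^{p+1-n}dx$, which is finite since $2(p+1)<n$.
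\end{pf}

The next lemma will serve twice: with $V_0=0$ to estimate $v$, and with $V_0=pK\omega^{p-1}$ to compute the index.

\begin{lem}\label{spectral}
Let $V_0$ be a fixed bounded function such that the form $\|\varphi\|^2-\int V_0\varphi^2$ is non-degenerate, of index $\nu$. Let $V=V_\tau$ satisfy
$$\Big|V-V_0-p\sum_{i=1}^N\delta_i^{p-1}\Big|_{\frac n2}\to0,$$
and put $\mathcal H\varphi:=\varphi-L^{-1}(V\varphi)$. Then for $\tau$ small there is an orthogonal $\mathcal H$-invariant splitting $H^1(\Sn)=H_-\oplus H_0\oplus H_+$ such that
$$
\mathcal H\leq-c\ \mbox{ on }H_-,\qquad\mathcal H\geq c\ \mbox{ on }H_+,\qquad\dim H_-=N+\nu .
$$
The sum defining $E$ is direct, and the orthogonal projection $P$ onto $H_0$ differs from the one onto $E$ by $o(1)$ in norm.
\end{lem}

\begin{pf}
Consider the compact self-adjoint operators $T_0:=L^{-1}(V_0\,\cdot)$ and $T_i:=L^{-1}(p\delta_i^{p-1}\,\cdot)$, $1\leq i\leq N$. By \eqref{sob}, $\mathcal T:=\mathrm{Id}-\mathcal H=\sum_{i=0}^NT_i+o(1)$ in norm. Write $\delta_i=g_i\gamma$, with $g_0=\mathrm{Id}$ in this proof. By \eqref{conf}, $T_i=g_iTg_i^{-1}$ for $i\geq1$, where $T:=p\gamma^{p-1}L^{-1}$. On spherical harmonics of degree $k$, the operator $T$ is multiplication by
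$$\frac{(m+1)(m+2)}{(m+k)(m+k+1)}.$$
So $T_i$ has exactly one eigenvalue above $1$, which is simple, and $\dim\ker(\mathrm{Id}-T_i)=n+1$. Differentiating $L\delta=\delta^p$ shows that this kernel is $E_{a_i,\lambda_i}$.

For fixed smooth $f_1,f_2$ and $0\leq i\neq j\leq N$, \eqref{conf} gives $|\langle g_if_1,g_jf_2\rangle|\leq C\e_{ij}$. Thus $g_i^{-1}g_j\to0$ weakly. Since $T$ and $T_0$ are fixed compact operators, $\|T_iT_j\|\to0$. Consequently
\begin{equation}\label{calc}
f(\mathcal T)=\sum_{i=0}^Nf(T_i)+o(1)
\end{equation}
for every polynomial $f$ with $f(0)=0$. By uniform approximation, the same holds for every continuous $f$ with $f(0)=0$.

Let $\Lambda$ be the union of the spectra of $T$ and $T_0$, and fix $c\in(0,1/2)$ with $\Lambda\cap[1-2c,1+2c]=\{1\}$. Taking $f=\mathrm{dist}(\cdot,\Lambda)$ shows that the spectrum of $\mathcal T$ lies within $o(1)$ of $\Lambda$. Hence \eqref{calc} also holds when $f$ is the indicator function of $(1+c,\infty)$ or of $[1-c,1+c]$. Let $H_-$ and $H_0$ be the corresponding spectral subspaces of $\mathcal T$, and $H_+$ the remaining one.

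In both cases the projections $f(T_i)$ are bounded multiples of $T_i$, so $f(T_i)f(T_j)\to0$ for $i\neq j$. The sum of their ranges is therefore direct, and $\sum f(T_i)$ is within $o(1)$ of the orthogonal projection onto it. Orthogonal projections at distance less than $1$ have the same rank, and the lemma follows.
\end{pf}

Note that in the setting of the lemma
\begin{equation}\label{inv}
\|\varphi-P\varphi\|\leq C\|\mathcal H\varphi\|\qquad\mbox{for all }\varphi\in H^1(\Sn).
\end{equation}

\begin{pro}\label{vest}
Whether or not $\omega$ is degenerate, $\|v\|^2=o(\rho)$.
\end{pro}

\begin{pf}
At each point, let $A\geq B$ be the two largest of the numbers $U_0,\dots,U_N$. We claim that
\begin{equation}\label{point}
(u^q-M^q)_+=\sum_{j=1}^N\big(U_j^q+qU_j^{q-1}v\big)+O\big((AB)^{q/2}+|v|^q\big).
\end{equation}
Since $q<2$, we have $B^q\leq A^{q-1}B\leq(AB)^{q/2}$. The terms of the sum with $U_j\leq B$ are $O(B^q+|v|^q)$, so they belong to the error. There are two cases.
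\begin{itemize}
\item Suppose $A=U_i$ with $i\geq1$. Then $B\geq U_0\geq c$, so the left side is $u^q+O(B^q)$. Moreover $u=A+v+O(B)$, and Lemma \ref{elem} gives $u^q=A^q+qA^{q-1}v+O(A^{q-1}B+|v|^q)$.
\item Suppose $A=U_0$. As $w\leq M-1$, the left side vanishes unless $u-w\geq1$, and then $u\leq M(u-w)$. So it is at most $C|u-w|^q\leq C(B^q+|v|^q)$.
\end{itemize}
This proves \eqref{point}. Put $V:=qK\sum_{j\geq1}U_j^{q-1}$. Since $KU_j^q-LU_j=\alpha_j\theta_j\delta_j^p$, the equation in \eqref{trunc} becomes
$$
Lv-Vv=O\Big(\sum_{j\geq1}\Theta_j\delta_j^p+\sum_{0\leq j<k}(\delta_j\delta_k)^{p/2}+|v|^q\Big).
$$
By Lemma \ref{basic} and H\"older's inequality, the norm of the right side in $L^{(p+1)/p}$ is at most $C(\rho^{p/(p+1)}+\|v\|^q)$. Lemma \ref{spectral} applies with $V_0=0$, because $n/2>p+1$ gives
$$\int|\theta_j\delta_j^{p-1}|^{n/2}\leq C\int(\Theta_j\delta_j)^{p+1}\to0 .$$
As $v\perp E$, we have $\|Pv\|=o(\|v\|)$. Now \eqref{inv} and \eqref{sob} yield $\|v\|\leq C\rho^{p/(p+1)}+o(\|v\|)$, and $p/(p+1)>1/2$.
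\end{pf}

\section{Expansion of the gradient and of the Hessian along a bubble}

Fix $i\in\{1,\dots,N\}$. In this section, sums over $j\neq i$ include $j=0$. Define
$$
r_i:=u-U_i=v+\sum_{j\neq i}U_j,\qquad R_i:=K\big(u^q-U_i^q-qU_i^{q-1}r_i\big),\qquad\eta_i:=\int R_iU_i .
$$
By convexity $R_i\geq0$. More precisely, Lemma \ref{elem} gives
\begin{equation}\label{R}
R_i\asymp\min\big(U_i^{q-2}r_i^2,\ |r_i|^q\big).
\end{equation}
We first show that $\eta_i$ has the size of the interactions of the $i$-th bubble.

\begin{lem}\label{eta}
We have
\begin{gather}
c\sum_{j\neq i}\e_{ij}-o(\rho)\leq\eta_i\leq C\sum_{j\neq i}\e_{ij}+o(\rho),\label{etasize}\\
\alpha_i\int R_i\,\lambda_i\partial_{\lambda_i}\delta_i=-m\eta_i+O\Big(\sum_{j>i}\e_{ij}\Big)+o(\rho).\label{etasign}
\end{gather}
\end{lem}

\begin{pf}
At each point, either $|r_i|\leq2|v|$ or $|r_i|\leq2\sum_{j\neq i}U_j$. So \eqref{R} implies
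\begin{equation}\label{Rup}
R_i\leq C\Big(\delta_i^{p-2}v^2+\sum_{j\neq i}\delta_j^p\Big).
\end{equation}
By Proposition \ref{vest}, $\int\delta_j^{p-1}v^2=o(\rho)$ for all $j$, and the upper bound in \eqref{etasize} follows. For the lower bound we integrate, using Lemma \ref{basic}$(i)$, the inequality
$$
\delta_j^p\delta_i\leq C\big((\delta_i\delta_j)^{\frac{p+1}2}+\delta_j^{p-1}v^2+R_iU_i\big),\qquad j\neq i .
$$
To check it, note that the first term on the right suffices where $U_j\leq U_i$, and the second where $U_i\leq U_j\leq2|v|$. Elsewhere $r_i\geq U_j/2\geq U_i/2$, so $R_i\geq c\,U_j^q$ by \eqref{R}.

For \eqref{etasign} we must bound $\int R_i\psi$, where $\psi:=\lambda_i\partial_{\lambda_i}\delta_i+m\delta_i$. We use \eqref{Rup} and \eqref{dil}. Since $0\leq\psi\leq C\delta_i$, the term with $v^2$ contributes $o(\rho)$ and each $j>i$ contributes $O(\e_{ij})$. For $j<i$ we have $\delta_j^{(p-1)/2}\leq C\lambda_j\leq C\lambda_i$. Hence $\delta_j^p\psi\leq C(\delta_i\delta_j)^{(p+1)/2}$, whose integral is $o(\rho)$.
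\end{pf}

Next we move the $i$-th bubble. We identify $I''(u)$ with the operator $\varphi\mapsto\varphi-L^{-1}(qKu^{q-1}\varphi)$, and we put $S_n:=\|\gamma\|^2$ and $\beta_i:=S_n\alpha_i^{q+1}/(q+1)\asymp1$.

\begin{pro}\label{expand}
Let $\delta_i(s)$ be the curve \eqref{curve} through $\delta_i$ and let $Z:=\alpha_i\delta_i'(0)$. Uniformly for $|(b,\xi)|\leq1$,
\begin{align}
&\int R_iZ=\beta_i\Big[b\Big(m\tau K(a_i)+\frac{2\Delta K(a_i)}{m\lambda_i^2}\Big)-\frac{\nabla K(a_i)\cdot\xi}{\lambda_i}\Big]+o(\rho),\label{grad}\\
&\langle I''(u)Z,Z\rangle=-\frac{\beta_i}{\lambda_i^2}\Big[D^2K(a_i)(\xi,\xi)+\frac4m\Delta K(a_i)\,b^2\Big]+O(\eta_i)+o(\rho),\label{hess}\\
&\|I''(u)Z\|^2\leq C(\rho^2+\eta_i).\label{cross}
\end{align}
\end{pro}

\begin{pf}
We omit the index $i$. Let $U(s):=\alpha\delta(s)$ and $J(s):=I(U(s))$, and consider the defect
$$
D(s):=LU(s)-KU(s)^q=-\alpha\,\theta(s)\,\delta(s)^p,\qquad1+\theta(s):=\alpha^{q-1}K\delta(s)^{-\tau}.
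$$
Derivatives in $s$ are taken at $s=0$. By \eqref{der}, $|Z|+|U''|\leq CU$ and $|\theta'|+|\theta''|\leq C\tau$. Lemma \ref{basic}$(ii)$ then gives $|D'|+|D''|\leq C\Theta\delta^p$ and
\begin{equation}\label{Dr}
\int(|D'|+|D''|)\,|r|\leq C\rho\,|\delta^{p-1}r|_{\frac{p+1}p}=o(\rho).
\end{equation}
The last step follows from H\"older's inequality. Indeed $\|v\|\to0$, while for $j\neq i$ we have $\delta^{p-1}\delta_j\leq\min(\delta,\delta_j)^{p-1}\max(\delta,\delta_j)$ and $\int\min(\delta,\delta_j)^{p+1}\leq\e_{ij}\to0$.

Keep $r=u-U(0)$ fixed and let $F(t):=t^{q+1}/(q+1)$. For $s$ small, $U(s)+r>0$ and we have the identity
$$
I(U(s)+r)=J(s)+\int D(s)\,r+\frac12\|r\|^2-\int K\big[F(U(s)+r)-F(U(s))-F'(U(s))\,r\big].
$$
We differentiate it once and twice. Using $I'(u)=0$ and \eqref{Dr}, we get
\begin{align*}
0&=J'-\int RZ+o(\rho),\\
\langle I''(u)Z,Z\rangle&=J''-\int RU''-q\int K\big[u^{q-1}-U^{q-1}-(q-1)U^{q-2}r\big]Z^2+o(\rho).
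\end{align*}
By Lemma \ref{elem} the last bracket is $O(R/U)$, so both integrals in the second line are $O(\eta)$. Since $\|\delta(s)\|$ is constant,
$$J(s)=\mathrm{const}-\frac{\beta}{S_n}\int K\delta(s)^{q+1}.$$
Thus \eqref{grad} and \eqref{hess} follow from Lemma \ref{one}.

Finally, for any $\varphi\in H^1(\Sn)$,
$$
\langle I''(u)Z,\varphi\rangle=\int D'\varphi-q\int K(u^{q-1}-U^{q-1})Z\varphi .
$$
The first integral is $O(\rho\|\varphi\|)$. Lemma \ref{elem} gives $|u^{q-1}-U^{q-1}|\,U\leq C(RU)^{1/2}U^{(q-1)/2}$. By the Cauchy--Schwarz inequality, the second integral is $O(\eta^{1/2}\|\varphi\|)$. This proves \eqref{cross}.
\end{pf}

\section{Location and rate of the blow up}

We take first $(b,\xi)=(1,0)$ and then $b=0$ in \eqref{grad}. With \eqref{etasign} and $|Z|\leq CU_i$, this gives the balancing conditions
\begin{align}
&m\eta_i+\beta_i\Big(m\tau K(a_i)+\frac{2\Delta K(a_i)}{m\lambda_i^2}\Big)=O\Big(\sum_{j>i}\e_{ij}\Big)+o(\rho),\label{bal1}\\
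&\frac{|\nabla K(a_i)|}{\lambda_i}\leq C\eta_i+o(\rho)\label{bal2}
\end{align}
for $1\leq i\leq N$. Since $K$ is a Morse function, we also have
\begin{equation}\label{morse}
d(a_i,y_i)\leq C|\nabla K(a_i)|\qquad\mbox{whenever }\nabla K(y_i)=0 .
\end{equation}

\begin{lem}\label{sep}
Let $1\leq j<i\leq N$ and assume that $\lambda_i^{-2}\geq c\rho$. Then $y_i\neq y_j$, $\sup\min(\delta_i,\delta_j)=o(\rho)$ and $\e_{ij}=o(\rho)$.
\end{lem}

\begin{pf}
We have $c\rho\leq\lambda_i^{-2}\leq\lambda_j^{-2}\leq\rho$. So for $k=i,j$ we get $\lambda_k\asymp\rho^{-1/2}$ and $|\nabla K(a_k)|\leq\rho\lambda_k\leq C/\lambda_k$. Hence $y_k$ is critical and, by \eqref{morse}, $\lambda_kd(a_k,y_k)\leq C$. If $y_i=y_j$, then $\delta_i\asymp\delta_j$ by \eqref{size}, which contradicts $\e_{ij}\to0$.

Thus every point is at distance at least $c$ from $a_i$ or from $a_j$, and $\min(\delta_i,\delta_j)\leq C\rho^{m/2}=o(\rho)$. The last claim follows from $\delta_i^p\delta_j\leq\min(\delta_i,\delta_j)\max(\delta_i,\delta_j)^p$.
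\end{pf}

\begin{lem}\label{small}
For every $i$, $\eta_i=o(\rho)$.
\end{lem}

\begin{pf}
By \eqref{etasize} the ratios $\eta_i/\rho$ are bounded, and we may assume that they converge. Suppose that some limit is positive, and let $i$ be the largest such index. For $j>i$, \eqref{etasize} gives $\e_{ij}\leq C\eta_j+o(\rho)=o(\rho)$. Then \eqref{bal1} gives $\eta_i\leq C\lambda_i^{-2}+o(\rho)$, so $\lambda_i^{-2}\geq c\rho$. By Lemmas \ref{sep} and \ref{basic}$(i)$, $\e_{ij}=o(\rho)$ for $0\leq j<i$ as well. Now \eqref{etasize} yields $\eta_i=o(\rho)$, a contradiction.
\end{pf}

We can now prove assertions i)--iv) of Theorem \ref{main}. By Lemma \ref{small}, \eqref{etasize}, \eqref{bal1} and \eqref{bal2}, all the $\e_{ij}$ are $o(\rho)$ and
\begin{equation}\label{final}
\frac{|\nabla K(a_i)|}{\lambda_i}=o(\rho),\qquad\frac{m^2}2\,\tau K(a_i)+\frac{\Delta K(a_i)}{\lambda_i^2}=o(\rho).
\end{equation}
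In particular $\rho\asymp\tau+\lambda_1^{-2}$. Take $i=1$ in \eqref{final}. The second relation gives $\rho\asymp\lambda_1^{-2}$. The first then gives $\nabla K(y_1)=0$, so $\Delta K(y_1)\neq0$ by assumption. Returning to the second, we find $\rho\asymp\tau$. Hence, for every $i$,
$$
-\frac{\Delta K(a_i)}{\lambda_i^2}=\frac{m^2}2\,\tau K(a_i)\,(1+o(1)).
$$
Since $\Delta K$ is bounded and $\lambda_i^{-2}\leq\rho\leq C\tau$, this forces $\lambda_i^{-2}\asymp\tau$ and $\Delta K(y_i)<0$. It also gives iv), with $\kappa_1=m^2/2$. The first relation in \eqref{final} now reads $\lambda_i|\nabla K(a_i)|\to0$. Together with \eqref{morse}, it proves i) and ii). Assertion iii) follows from Lemma \ref{sep}.

\section{Non-degeneracy and Morse index}

Assume that $\omega$ is non-degenerate. We apply Lemma \ref{spectral} with
$$
V=qKu^{q-1},\qquad V_0=pK\omega^{p-1},\qquad\mathcal H=I''(u),\qquad\nu=1+\ind^\perp(I_K,\omega).
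$$
To check its hypothesis, let $B$ again be the second largest of $U_0,\dots,U_N$. Since $0<q-1<1$,
$$
\Big|u^{q-1}-\sum_{j=0}^NU_j^{q-1}\Big|\leq C\big(B^{q-1}+|v|^{q-1}\big).
$$
The right side tends to zero in $L^{n/2}$, because $\|v\|\to0$ and $\int B^{p+1}\leq C\sum_{j<k}\e_{jk}\to0$. Moreover $qKU_0^{q-1}\to V_0$ uniformly, and the terms with $j\geq1$ were treated in the proof of Proposition \ref{vest}.

It remains to study $\mathcal H$ on $H_0$. For $\zeta=(b_i,\xi_i)_{1\leq i\leq N}$, let $Z:=\sum Z_i$, where $Z_i:=\alpha_i\delta_i'(0)$ corresponds to $(b_i,\xi_i)$. By Lemma \ref{spectral}, $\zeta\mapsto PZ$ is an isomorphism onto $H_0$. Let $|\zeta|=1$, and recall that $\rho\asymp\lambda_i^{-2}\asymp\tau$ and $\eta_i=o(\tau)$. Since $P$ commutes with $\mathcal H$, \eqref{inv} and \eqref{cross} give
$$
\big|\langle\mathcal HZ,Z\rangle-\langle\mathcal HPZ,PZ\rangle\big|=|\langle\mathcal HZ,Z-PZ\rangle|\leq C\|\mathcal HZ\|^2=o(\tau).
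$$
For $i\neq j$, using $LZ_i=p\delta_i^{p-1}Z_i$ and Lemma \ref{sep}, we have
$$
|\langle\mathcal HZ_i,Z_j\rangle|\leq C\int(\delta_i^{p-1}+u^{q-1})\,\delta_i\delta_j\leq C\sup\min(\delta_i,\delta_j)=o(\tau).
$$
Therefore, by \eqref{hess}, uniformly for $|\zeta|=1$,
$$
\langle\mathcal HPZ,PZ\rangle=-\sum_{i=1}^N\frac{\beta_i}{\lambda_i^2}\Big[D^2K(a_i)(\xi_i,\xi_i)+\frac4m\Delta K(a_i)\,b_i^2\Big]+o(\tau).
$$
All eigenvalues of the explicit quadratic form on the right have modulus at least $c\tau$, so the error does not change its signature. The form is positive in each $b_i$, since $\Delta K(y_i)<0$, and it has $n-\ind(K,y_i)$ negative directions in $\xi_i$. Thus $\mathcal H$ is non-degenerate on $H_0$, with index $\sum_i(n-\ind(K,y_i))$ there. It is definite on $H_\pm$, so $u$ is non-degenerate. Adding $\dim H_-=N+1+\ind^\perp(I_K,\omega)$, we obtain \eqref{index}. Theorem \ref{main} is proved.

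\section{Appendix}

We prove here the two calculus lemmas used above.

\begin{lem}\label{elem}
Let $\phi(t):=(1+t)^q-1-qt$. Uniformly for $t\geq-1$ and $q$ in a compact subset of $(1,2)$,
$$
\phi(t)\asymp\min(t^2,|t|^q),\qquad\big|(1+t)^{q-1}-1-(q-1)t\big|+\big|(1+t)^{q-1}-1\big|^2\leq C\phi(t).
$$
\end{lem}

\begin{pf}
Near $t=0$ this is Taylor's formula. For large $t$ we have $\phi(t)\asymp t^q$, while $1<q$ and $2q-2<q$. On the remaining compact range, $\phi$ is positive by strict convexity.
\end{pf}

\begin{lem}\label{one}
Let $(a,\lambda)=(a_i,\lambda_i)$ with $i\geq1$, let $\delta(s)$ be the curve \eqref{curve}, and put $G(s):=S_n^{-1}\int K\delta(s)^{q+1}$. Uniformly for $|(b,\xi)|\leq1$,
\begin{align*}
G'(0)&=\frac{\nabla K(a)\cdot\xi}\lambda-b\Big(m\tau K(a)+\frac{2\Delta K(a)}{m\lambda^2}\Big)+o(\rho),\\
G''(0)&=\frac1{\lambda^2}\Big(D^2K(a)(\xi,\xi)+\frac4m\Delta K(a)\,b^2\Big)+o(\rho).
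\end{align*}
\end{lem}

\begin{pf}
Write $[f]:=S_n^{-1}\int f\delta_{a,\lambda}^{q+1}$ and $\partial:=\lambda\partial_\lambda$. Let $X$ be the infinitesimal rotation in the plane of $a$ and $\xi$ with $X(a)=\xi$. The orbit of $a$ is a geodesic, so $XK(a)=\nabla K(a)\cdot\xi$ and $X^2K(a)=D^2K(a)(\xi,\xi)$. Rotating $K$ instead of the bubble, we get
$$
G'(0)=\lambda^{-1}[XK]+b\,\partial[K],\qquad G''(0)=\lambda^{-2}[X^2K]+2b\lambda^{-1}\partial[XK]+b^2\partial^2[K].
$$
The measure $S_n^{-1}\delta^{q+1}$ has mass $1+o(1)$ and concentrates at $a$, so $[X^2K]=X^2K(a)+o(1)$. It is therefore enough to show that, for $f$ in a compact subset of $C^2(\Sn)$ and $\ell=0,1,2$,
\begin{equation}\label{moment}
\partial^\ell[f]=(1+o(1))(-m\tau)^\ell f(a)+\frac{(-2)^\ell\Delta f(a)}{m\lambda^2}+o(\lambda^{-2}).
\end{equation}

Let $y$ be the stereographic coordinate centered at $a$, with $|y|=\tan(d(a,\cdot)/2)$. Then $g_0=4(1+|y|^2)^{-2}|dy|^2$ and $\lambda h=(1+\lambda^2|y|^2)/(1+|y|^2)$. The substitution $y=x/\lambda$ gives
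$$
[f]=(\gamma\lambda^m)^{-\tau}\int_{\R^n}f_\tau(x/\lambda)\,d\mu_\tau(x),
$$
where
$$
f_\tau(y):=\frac{f(y)}{(1+|y|^2)^{m\tau}},\qquad d\mu_\tau:=\frac{c_0^{p+1}}{S_n}\,\frac{dx}{(1+|x|^2)^{n-m\tau}} .
$$
The measure $\mu_\tau$ is radial and does not depend on $\lambda$. Its mass tends to $1$, and its second moment tends to $\frac{\Gamma(n/2+1)\Gamma(n/2-1)}{\Gamma(n/2)^2}=\frac n{n-2}$. The second derivatives of $f_\tau$ are uniformly bounded and equicontinuous, and $\Delta_yf_\tau(0)=4\Delta f(a)+O(\tau)$.

Write $f_\tau(y)=f(a)+\nabla f_\tau(0)\cdot y+k(y)$. The linear term integrates to zero. The function $\lambda^2\partial^\ell\big(k(x/\lambda)\big)$ is bounded by $C|x|^2$, and for fixed $x$ it equals $\frac12(-2)^\ell D^2f_\tau(0)(x,x)+o(1)$. By dominated convergence,
$$
\lambda^2\,\partial^\ell\!\int k(x/\lambda)\,d\mu_\tau=(-2)^\ell\,\frac{4\Delta f(a)}{2n}\cdot\frac n{n-2}+o(1)=\frac{(-2)^\ell\Delta f(a)}m+o(1).
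$$
The prefactor $(\gamma\lambda^m)^{-\tau}$ tends to $1$, and $\partial$ multiplies it by $-m\tau$. Hence \eqref{moment} follows from the Leibniz rule.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AB} M. Ahmedou, M. Ben Ayed, \emph{The Nirenberg problem on half spheres: a bubbling off analysis}, arXiv:2108.08608.

\bibitem{ABE} M. Ahmedou, M. Ben Ayed, K. El Mehdi, \emph{Nirenberg problem on high dimensional spheres: blow up with residual mass phenomenon}, arXiv:2404.13341.

\bibitem{B} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. Ser. 182, Longman, 1989.

\bibitem{BC1} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{BC2} A. Bahri, J.-M. Coron, \emph{The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. 95 (1991), 106--172.

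\bibitem{BLR} A. Bahri, Y.Y. Li, O. Rey, \emph{On a variational problem with lack of compactness: the topological effect of the critical points at infinity}, Calc. Var. Partial Differential Equations 3 (1995), 67--93.

\bibitem{BCCH} M. Ben Ayed, Y. Chen, H. Chtioui, M. Hammami, \emph{On the prescribed scalar curvature problem on 4-manifolds}, Duke Math. J. 84 (1996), 633--677.

\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky, P. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. Partial Differential Equations 1 (1993), 205--229.

\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, \emph{Sharp gradient stability for the Sobolev inequality}, Duke Math. J. 171 (2022), 2407--2459.

\bibitem{KW} J. Kazdan, F. Warner, \emph{Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures}, Ann. of Math. 101 (1975), 317--331.

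\bibitem{Li1} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part I}, J. Differential Equations 120 (1995), 319--410.

\bibitem{Li2} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part II: existence and compactness}, Comm. Pure Appl. Math. 49 (1996), 541--597.

\bibitem{MM1} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: blow-up analysis}, Int. Math. Res. Not. IMRN (2021); arXiv:1812.09457.

\bibitem{MM2} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: subcritical blowing-up solutions}, J. Differential Equations 268 (2020); arXiv:1812.09461.

\bibitem{S} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

\end{thebibliography}

\end{document}
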